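\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\ac}{\operatorname{\overline{ac}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ce}[1]{\mathcal C(#1)^{\exp}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Sing}{\mathrm{SS}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Bn}{\mathscr B}
\newcommand{\n}{\mathfrak n}
\newcommand{\tr}{{}^{t}\!}
\newcommand{\lt}{(\!(t)\!)}
\newcommand{\Ball}{\mathbf B}
\newcommand{\Af}{\mathbf A}

\title{Pull-back and holonomicity of motivic distributions}
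\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of H\"ormander, a distribution can be pulled back along any map transversal to its wave front set. Heifetz obtained a $p$-adic version. Raibaut defined wave front sets for motivic distributions over $k\lt$, with $k$ of characteristic zero, and constructed pull-backs in the presence of auxiliary definable data and uniform bounds.

We prove the motivic theorem under transversality alone, for every definable strictly $C^1$ map and with arbitrary definable parameters. The pull-back is the unique continuous extension of composition, it is functorial, and $\WF(f^*u)\subset f^*\WF(u)$. We also show that the wave front set projects onto the singular support, that tensor products always exist, and that every motivic distribution is WF-holonomic. In particular, transversality holds for any distribution after a generic translation of the map.
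\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The wave front set of a distribution $u$, due to Sato and H\"ormander, records the codirections in which the localized Fourier transform of $u$ fails to decay. Two theorems account for much of its use \cite[Chapter 8]{Ho}. The first says that $\WF(u)$ projects onto the singular support $\Sing(u)$. The second says that $u$ can be pulled back along any smooth map $f$ whose set of normals
$$N_f=\{(f(x),\xi)\mid \xi\neq0,\ \tr df(x)\xi=0\}$$
avoids $\WF(u)$. This pull-back is the unique continuous extension of composition, and it satisfies $\WF(f^*u)\subset f^*\WF(u)$. Both proofs use the compactness of balls and spheres.

Heifetz \cite{He} carried these results over to $p$-adic fields, with cones taken relative to a subgroup $\Lambda$ of the multiplicative group. Cluckers, Halupczok, Loeser and Raibaut \cite{CHLR} treated strictly $C^1$ maps and made the continuity statement precise. Aizenbud and Drinfeld \cite{AD} called a distribution \emph{WF-holonomic} when its wave front set lies in a finite union of conormal bundles. Aizenbud and Cluckers \cite{AC} proved that $p$-adic distributions of $\mathscr C^{\exp}$-class have this property; see \cite{ACRS} for the real case.

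Raibaut \cite{Ra} introduced distributions and wave front sets over $k\lt$, using the motivic integration of Cluckers and Loeser \cite{CL08,CL10}. Balls are not compact there, and his substitute for compactness is the boundedness of continuous definable integer-valued functions on closed bounded sets. Microlocal smoothness is not a first order condition, so the radii and thresholds that express it are not known to be definable. He therefore works with \emph{microlocally smooth data}, which are definable sets $\mathcal A$ of covectors equipped with continuous definable radii and thresholds. His pull-back theorem \cite[Theorem 6.21]{Ra} assumes such a datum, subject to several openness and closedness conditions, a uniform lower bound for $|\tr df(x)\xi|$ off $\mathcal A$, and a uniform bound for the second order Taylor remainder of $f$. It bounds $\WF(f^*u)$ in terms of the complement of $\mathcal A$, with an extra term made of all covectors outside the image of $\tr df$, and it contains no characterization of $f^*u$. For the projection he obtains the inclusion $\pi(\WF(u))\subset\Sing(u)$, and a bound on $\Sing(u)$ in terms of data \cite[Theorem 6.20]{Ra}. Tensor products are defined when two iterated pairings are assumed to agree \cite[Definition 6.25]{Ra}. We know of no later improvement of these statements.

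In this article we remove these restrictions. Let $u$ be a definable distribution on an open definable set, depending on arbitrary definable parameters.
\begin{enumerate}
\item If $f$ is definable and strictly $C^1$, and $N_f\cap\WF(u)=\emptyset$, then $f^*u$ exists and
$$\WF(f^*u)\subset f^*\WF(u).$$
The operation $f^*$ is the unique sequentially continuous extension of composition, and it is functorial (Theorem \ref{pullback}). The conclusion can fail for definable maps that are only $C^1$ (Example \ref{notstrict}).
\item One has $\pi(\WF(u))=\Sing(u)$ (Theorem \ref{projection}).
\item Tensor products always exist, and products exist under H\"ormander's condition (Proposition \ref{tensor} and Corollary \ref{product}).
\item The distribution $u$ is WF-holonomic (Theorem \ref{holonomic}). Hence, with no assumption on $u$, the pull-back along $f+a$ exists for all $a$ outside a proper algebraic subset (Corollary \ref{generic}).
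\end{enumerate}
Wave front sets are taken here as sets of points over all extensions of $k$, which is necessary for (2) by Example \ref{rational}. Proposition \ref{comparison} shows that they agree with those of \cite{Ra} at rational points, and that the hypotheses of \cite[Theorem 6.21]{Ra} imply ours.

Section \ref{s:recall} collects what we need on constructible exponential functions. An essential input is the theorem of Cluckers and Halupczok \cite{CH} that such functions are determined by their values at points. In section \ref{s:finite} we prove two finiteness results. One is a Heine--Borel property for arbitrary covers by open definable sets. The other says that if a function vanishes eventually, then it vanishes beyond a definable threshold. Together they produce the definable radii and thresholds that are assumed in \cite{Ra}. Sections \ref{s:osc} and \ref{s:dist} treat oscillatory integrals and distributions. Section \ref{s:wf} contains the proofs of (1), (2) and (3), where the Fourier analysis follows the scheme of H\"ormander and Heifetz. Section \ref{s:hol} proves (4). The proof in \cite{AC} uses regularization and a resolution theorem for subanalytic functions. Ours attaches an isotropic variety directly to the phases occurring in the localized Fourier transform of $u$.

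\section{Constructible exponential functions}\label{s:recall}

\subsection{Definable sets and points}
We fix a field $k$ of characteristic zero and use the framework of \cite{CL08,CL10}, as summarized in \cite[\S2]{Ra}. Numbers in references to \cite{Ra} are those of its arXiv version. Definable means definable in the Denef--Pas language with constants for $k\lt$ and $k$. For a field $K\supset k$ one has $h[m,n,r](K)=K\lt^m\times K^n\times\Z^r$.

By \emph{quantifier elimination} we mean the theorems of Pas \cite{Pas} and Presburger. Every formula is equivalent to a finite disjunction of conjunctions of two formulas: a ring formula in the residue variables and the $\ac f_i$, and a quantifier free Presburger formula in the integer variables and the $\ord f_i$. Here the $f_i$ are finitely many polynomials in the valued field variables. In particular, a function definable with parameters from a subset of $K^n$ to $\Z$, or from a subset of $K^n\times\Z^r$ to $K\lt$, has finite image.

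A \emph{point} of a definable set $Z$ is an element of $Z(K)$ for some $K\supset k$. We identify two points when they belong to the same definable subsets, and we write $|Z|$ for the resulting set. Definable maps induce maps between these sets, and images of arbitrary sets of points are understood in this way. A family of definable subsets \emph{covers} $Z$ if every point lies in one of them.

We put $V=h[m,0,0]$ and $V'=h[m',0,0]$, and we write $\OO$ for the valuation ring. The order of a tuple or of a matrix is the minimum of the orders of its entries. We put $B(x,r)=\{y\mid\ord(y-x)\ge r\}$ and $(x\mid\xi)=\sum x_i\xi_i$. A definable subset of $S\times V$ is \emph{open} over $S$ if its fiber at every point of $S(K)$ is open in $K\lt^m$, for all $K$. Closed and bounded sets are defined likewise, and \emph{compact} means closed and bounded.

\subsection{Functions and integrals}
Let $\mathbb A=\Z[\LL^{\pm1},(1-\LL^{-i})^{-1}:i>0]$. The ring of constructible exponential functions on $Z$ is
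$$\Ce Z=\mathcal C(Z)\otimes_{K_0(\mathrm{RDef}_Z)}K_0(\mathrm{RDef}_Z^{\exp}).$$
Each of its elements has a \emph{presentation} as a finite sum of terms
\begin{equation}\label{term}
a\,\alpha_1\cdots\alpha_l\,\LL^{\beta}\,[Y,\chi,h].
\end{equation}
Here $a\in\mathbb A$, the maps $\alpha_i,\beta:Z\to\Z$ are definable, $Y\subset Z\times h[0,n,0]$ is definable, and $\chi$ and $h$ are definable maps from $Y$ to the residue field and to the valued field. The relations defining $K_0(\mathrm{RDef}^{\exp}_Z)$ are isomorphism over $Z$, additivity, and
\begin{equation}\label{relations}
[Y,\chi,h+h']=[Y,\chi+\overline{h'},h]\ \text{ if }\ord h'\ge0,\qquad [Y\times h[0,1,0],\chi+\mathrm{pr}_2,h]=0.
\end{equation}
We write $E(h)=[Z,0,h]$.

We display the variables of a function, and substitution means pull-back. An identity asserted for all values of the variables subject to some conditions is an identity in the ring of the definable set given by these conditions.

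Integrals are relative over the remaining variables. We use their linearity, Fubini's theorem and the change of variables formula \cite{CL08,CL10}, and their compatibility with base change \cite[Theorem 1.1]{CR}. By \cite[Proposition 7.3.1]{CL10},
\begin{equation}\label{ball}
\int_{B(0,r)}E(x\mid\xi)\,dx=\LL^{-mr}1_{B(0,1-r)}(\xi).
\end{equation}
Pull-back along a surjection need not be injective. It is injective along a family of balls, since one can integrate back and the volume of a ball is invertible.

The following statement is a direct consequence of \cite[Theorems 1 and 2]{CH}, whose proofs are amended in \cite{CHc}.

\begin{thm}[Locality, Cluckers--Halupczok]\label{locality}
If $Z$ is covered by definable sets on each of which $\phi\in\Ce Z$ is zero, then $\phi=0$. If $W$ is covered by definable sets over each of which $\phi\in\Ce{W\times V}$ is integrable, then $\phi$ is integrable over $W$.
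\end{thm}

The covers may be infinite. For instance, an identity can be checked separately for each value of finitely many definable integers.

\subsection{Locally constant functions}
Let $Z\subset W\times V$ be bounded over $W$. We call $\phi\in\Ce Z$ \emph{tame} over $W$ if $W$ is covered by definable sets above each of which $\phi$ is an $\mathbb A$-linear combination of classes $[Y,\chi,h]$. Tame functions form a ring that contains $\Ce W$ and the $E(h)$, and they are stable under pull-back by maps over $W$ and under base change. Integrable functions form a module over $K_0(\mathrm{RDef}^{\exp})$ and balls are integrable. So tame functions are integrable by Theorem \ref{locality}. They are then integrable in any subset of the variables, and Fubini's theorem applies to them.

\begin{lem}\label{tame}
Let $Z=\{(w,y)\mid y\in B(x(w),r(w))\}$ be a definable family of balls over $W$, and let $s\ge r$ be definable on $W$. If $\phi\in\Ce Z$ is invariant under translation by $B(0,s(w))$, then $\phi$ is tame over $W$.
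\end{lem}

\begin{proof}
We may assume $x=0$, and we may replace $W$ by a definable subset containing a given point. So let $r$, $s$ and the integer coordinates of $W$ be constant. Let $f_i(w,y)$ be the polynomials that occur, by quantifier elimination, in the graphs of the integer-valued functions of a presentation of $\phi$. We may assume that the coefficients of the $f_i(w,\cdot)$ have constant order. Discard the $f_i$ that vanish identically in $y$, and let $f$ be the product of the others. Let $d$ be its degree in $y$. We may assume that its coefficients have constant order too.

Let $y\in B(0,r)$. By Lagrange interpolation, the coefficients of $f(w,\cdot)$ are linear combinations of the values $f(w,y+t^sa)$ for $a\in\{0,\dots,d\}^m$. The scalars in these combinations have order bounded below in terms of $d$, $r$ and $s$. Hence there is an integer $c$ such that $Z$ is the union of the finitely many translates $D-t^sa$ of $D=\{(w,y)\in Z\mid\ord f\le c\}$.

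On $D$, each $\ord f_i$ takes finitely many values, and so do the integer-valued functions of the presentation. Thus $\phi_{|D}$ is an $\mathbb A$-linear combination of classes. By invariance the same holds on each translate, and therefore on $Z$.
\end{proof}

This lemma justifies the interchanges of integrals in sections \ref{s:dist} and \ref{s:wf}. It also shows that a Schwartz--Bruhat function with parameters in $W$, in the sense of \cite{CL10}, is the same as a function on $W\times V$ that is supported in some $B(0,r(w))$ and invariant under some $B(0,s(w))$.

\subsection{Separating the phases}
Reductions to functions without the character $E$ appear in \cite{CL10} and \cite{CH}. We use the following explicit one.

\begin{lem}\label{theta}
There is a $\mathcal C(Z)$-linear map $\Theta:\Ce Z\to\Ce{Z\times h[1,0,0]}$ such that
$$\Theta[Y,\chi,h]=\big[\{(y,w)\in Y\times h[1,0,0]\mid\ord(h(y)-w)\ge0\},\ \chi+\overline{h-w},\ 0\big].$$
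It is injective, it commutes with pull-backs, and $\Theta(E(g)\phi)(z,w)=\Theta\phi(z,w-g(z))$ for every definable $g:Z\to h[1,0,0]$.
\end{lem}

\begin{proof}
The formula respects isomorphisms, additivity and both relations \eqref{relations}. It is linear over $K_0(\mathrm{RDef}_Z)$, so it defines $\Theta$ on the tensor product. The last two properties are clear on generators. By \eqref{relations},
$$E(w)\,\Theta[Y,\chi,h]=[\{(y,w)\mid w\in h(y)+\OO\},\chi,h].$$
The ball $h(y)+\OO$ has volume $1$, so the integral of this function over $w$ is $[Y,\chi,h]$. Hence $\phi=\int E(w)\Theta\phi\,dw$ for every $\phi$, and $\Theta$ is injective.
\end{proof}

\section{Two finiteness theorems}\label{s:finite}

\subsection{Covers of closed bounded sets}
Definable forms of compactness in valued fields are found in \cite{HL}, \cite{No} and \cite[Proposition 3.3]{Ra}. We need one for covers that do not form a definable family. Its proof is a standard part argument, and it uses points over all extensions of $k$.

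\begin{thm}[Heine--Borel property]\label{HB}
Let $C\subset S\times V$ be compact over $S$ and let $s\in|S|$. Let $(U_i)$ be any family of open definable subsets of $S\times V$ such that each point of $|C|$ above $s$ lies in some $U_i$. Then finitely many $U_i$ cover $C$ above a definable subset of $S$ containing $s$.
\end{thm}

\begin{proof}
Represent $s$ by an element of $S(K)$. That given sets $U_{i_1},\dots,U_{i_l}$ cover a fiber of $C$ is a definable condition on $S$. So it suffices to cover $C_s(K)$ by finitely many $U_{i,s}(K)$. If this is impossible, there are an $\aleph_1$-saturated elementary extension $M$ of $(K\lt,K,\Z)$ and an element $c\in C_s(M)$ outside all the $U_{i,s}(M)$.

Let $K'$ be the residue field of $M$, and put $R=\OO_M[1/t]$ and $I=\bigcap_{n\in\Z}t^n\OO_M$. Then $R$ is a Henselian valuation ring with maximal ideal $I$. The field $R/I$ is discretely valued, with uniformizer $t$ and residue field $K'$, and it is complete by saturation. Choosing a coefficient field containing $K$, we identify it with $K'\lt$ over $K\lt$. By Hensel's lemma, a maximal subfield of $R$ containing $K\lt$ maps isomorphically onto $R/I$. We obtain inclusions
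$$K\lt\subset K'\lt\subset M$$
that respect $\ord$ and $\ac$. They are elementary on residue fields and on value groups, hence elementary by quantifier elimination.

As $C_s$ is bounded, $c$ lies in $R^m$. So $c-c'\in I^m$ for some $c'\in K'\lt^m$. For every integer $n$, the ball $B(c',n)$ meets $C_s$ in $M$, and therefore in $K'\lt$. As $C_s$ is closed, $c'\in C_s(K')$. This is a point of $C$ above $s$, so it lies in some $U_i$, and $B(c',n)\subset U_{i,s}$ for some integer $n$. This inclusion also holds in $M$. Thus $c\in U_{i,s}(M)$, a contradiction.
\end{proof}

\subsection{Definable thresholds}
For local fields, results of the next type go back to Cluckers, Gordon and Halupczok \cite{CGH}. The difference operators in Step 3 are also used in \cite{CH}.

\begin{thm}[Definable thresholds]\label{threshold}
Let $g:Z\to S$ and $\nu:Z\to\Z$ be definable, and let $\phi\in\Ce Z$. There is a definable map $N:S\to\Z$ with the following property. For every definable $S'\subset S$ and every integer $n$, if $\phi$ is zero on $\{g\in S',\ \nu\ge n\}$, then it is zero on $\{g\in S',\ \nu\ge N\circ g\}$.
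\end{thm}

\begin{proof}
We may assume that $Z\subset S\times h[a,b,c]$ and that $g$ is the projection. We may also pass to the pieces of a finite definable partition of $Z$, and take the maximum of the resulting maps $N$.

\smallskip
\textbf{Step 1. Removing the character $E$.}
By Lemma \ref{theta}, $\phi$ is zero on a definable set $Z'$ if and only if $\Theta\phi$ is zero on $Z'\times h[1,0,0]$. Replacing $\phi$ by $\Theta\phi$, we assume that $h=0$ in all the terms \eqref{term}.

\smallskip
\textbf{Step 2. Removing the valued field variables.}
Suppose $a>0$. By quantifier elimination there is a definable surjection $\tau$ from $Z$ onto a subset of some $h[0,b',c']$ such that $\nu$, and all the sets and maps in the presentation of $\phi$, are pulled back by $\tau$. Replace $Z$ by the graph of $\tau$, and apply cell decomposition \cite[Theorem 7.2.1]{CL08} with respect to the last valued field variable.

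We are reduced to the case where there is a definable surjection $q:Z\to C$ over $S$, with $C\subset S\times h[a-1,b'',c'']$, which is either an isomorphism or a family of balls, and through which $\tau$ factors. Then $\phi=q^*\phi'$ and $\nu=\nu'\circ q$, and $\phi'$ again has a presentation with $h=0$. As $q^*$ is injective above every definable subset of $C$, we may replace $(Z,\phi,\nu)$ by $(C,\phi',\nu')$. By induction we reach $a=0$.

\smallskip
\textbf{Step 3. The integer variables.}
Write the elements of $Z$ as $(\sigma,\gamma)$ with $\sigma\in S\times h[0,b,0]$ and $\gamma\in\Z^c$. Passing to a graph, we assume that $\nu=\gamma_1$ and that the integer-valued functions of the presentation are coordinates of $\gamma$. By quantifier elimination and a finite partition we may assume that
$$Z=\{(\sigma,\gamma)\mid\sigma\in S_1,\ \gamma\equiv\gamma_0\bmod M,\ l_i(\gamma)\ge\beta_i(\sigma)\text{ for all }i\},$$
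and that the classes $[Y,\chi,0]$ of the presentation do not depend on $\gamma$. Here $\gamma_0$ and $M\ge1$ are constant, the $l_i$ are finitely many integral linear forms, and $S_1$ and the $\beta_i$ are definable. By Farkas' lemma, one of the following two cases occurs.

\emph{The form $-\gamma_1$ is a combination of the $l_i$ with nonnegative rational coefficients.} Each $\beta_i$ takes finitely many values above a point of $S$. So $\nu$ is bounded above on each fiber of $g$. We take for $N$ the maximum of $\nu+1$ on the fiber, and $0$ if the fiber is empty.

\emph{There is $v\in M\Z^c$ with $v_1>0$ and $l_i(v)\ge0$ for all $i$.} The translation $T$ by $v$ maps $Z$ into itself, preserves $g$ and increases $\nu$. Each term of $\phi$ is killed by a power of $T^*-\LL^e$ for some integer $e$. Hence $\phi$ is killed by a polynomial in $T^*$ with invertible constant term, that is,
$$\phi=\sum_{i\ge1}a_i\,(T^*)^i\phi$$
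with finitely many $a_i\in\Z[\LL^{\pm1}]$. If $\phi$ is zero on $\{g\in S',\nu\ge n\}$, it is therefore zero on $\{g\in S',\nu\ge n-1\}$. By descending induction and locality it is zero on $g^{-1}(S')$. So $N=0$ works.
\end{proof}

\begin{cor}[Stationary limits]\label{limit}
Let $\phi\in\Ce{S\times\Z}$. Suppose that $S$ is covered by definable sets $S'$, for each of which there is an integer $n$ with $\phi(s,j)=\phi(s,n)$ for $s\in S'$ and $j\ge n$. Then there are $\phi_\infty\in\Ce S$ and a definable map $J:S\to\Z$ such that $\phi(s,j)=\phi_\infty(s)$ for $j\ge J(s)$.
\end{cor}

\begin{proof}
By Theorem \ref{threshold} with $\nu=j$, and by locality, there is a definable $J$ such that $\phi(s,j+1)=\phi(s,j)$ for $j\ge J(s)$. Put $\phi_\infty(s)=\phi(s,J(s))$. The claim holds on each set where $j$ and $J$ are constant, hence everywhere.
\end{proof}

\section{Oscillatory integrals}\label{s:osc}

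The following variant of \cite[Proposition 1.1]{He} and \cite[Proposition 4.2]{Ra} needs no second order information on the phase. All data depend definably on a parameter that we omit.

\begin{prop}[Non-stationary phase]\label{phase}
Let $g:B(x,r)\to h[1,0,0]$ be definable and differentiable, and let $\ell\in V$ satisfy $\ord\ell\le-r$. Suppose that, for all $z\neq z'$ in $B(x,r)$,
$$\ord\big(g(z)-g(z')-(z-z'\mid\ell)\big)>\ord\ell+\ord(z-z').$$
Then $\int_{B(x,r)}E(g(z))\,dz=0$.
\end{prop}

\begin{proof}
After a finite partition of the parameter space we may assume $\ord\ell_1=\ord\ell$. Put
$$G(z)=\big((g(z)-g(x))/\ell_1,\ z_2-x_2,\dots,z_m-x_m\big).$$
Let $M\in\mathrm{GL}_m(\OO)$ be the identity matrix with its first row replaced by $\ell/\ell_1$. Then $G(z)-G(z')-M(z-z')$ has order greater than $\ord(z-z')$. So $G$ maps $B(x,r)$ into $B(0,r)$, and its Jacobian is a unit. For $y\in B(0,r)$, the map $z\mapsto z+M^{-1}(y-G(z))$ is a contraction of the complete space $B(x,r)$. Hence $G$ is a definable bijection onto $B(0,r)$. By the change of variables formula, the integral equals $E(g(x))\int_{B(0,r)}E(\ell_1y_1)\,dy$, which is zero by \eqref{ball}.
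\end{proof}

\section{Definable distributions on open sets}\label{s:dist}

We fix a definable parameter set $P$, and we usually omit its variable $p$. Unless another base is indicated, open sets, compact sets, maps and products are taken over $P$. For an open definable set $X\subset P\times V$ we put
$$\Ball(X)=\{(p,x,r)\in P\times V\times\Z\mid B(x,r)\subset X_p\}.$$

\begin{defn}[Definable distributions]
A \emph{definable distribution} on $X$ is a function $u\in\Ce{\Ball(X)}$, written $u[x,r]$, such that
\begin{equation}\label{dist}
u[x',r]=u[x,r]\ \text{ for }x'\in B(x,r),\qquad u[x,r]=\int_{B(x,r)}u_j(y)\,dy\ \text{ for }j\ge r.
\end{equation}
Here the \emph{regularization} $u_j(y)$ is $\LL^{mj}u[y,j]$ if $B(y,j)\subset X$, and $0$ otherwise. The integral exists by Lemma \ref{tame}.
\end{defn}

Let $\varphi$ be a Schwartz--Bruhat function, with any parameters over $P$, which is supported in a ball $B(x,r)\subset X$ and invariant under $B(0,j)$ for some $j\ge r$. We put
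$$\langle u,\varphi\rangle=\int_{B(x,r)}\varphi(y)u_j(y)\,dy.$$
By \eqref{dist} and Fubini's theorem, this does not depend on $j$. For $X=P\times V$ we recover exactly the definable distributions of \cite[Definition 5.7]{Ra}, by the average formula and the extension theorem \cite[Proposition 5.15 and Theorem 5.18]{Ra}.

\begin{defn}[Smooth functions]
A function $v\in\Ce X$ is \emph{smooth} if each point of $X$ lies in a definable set $O\subset X$ such that, for some integer $n$, one has $O=O+B(0,n)$ and $v_{|O}$ is invariant under $B(0,n)$.
\end{defn}

Each $u_j$ is smooth, and the composition of a smooth function with a continuous definable map is smooth. By Theorem \ref{HB} and Lemma \ref{tame}, a smooth function $v$ is tame on the family of all balls of $X$. It defines the distribution $v[x,r]=\int_{B(x,r)}v$, for which $\langle v,\varphi\rangle=\int v\varphi$. On a set $O$ as above, $v_j=v$ for $j\ge n$. So $v$ is determined by its distribution, and we identify the two.

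For $(x,r)\in\Ball(X)$ and $\xi\in V$ we consider the localized Fourier transform
$$\hat u(x,r,\xi)=\langle u,1_{B(x,r)}E(\cdot\mid\xi)\rangle\in\Ce{\Ball(X)\times V}.$$

\begin{lem}
The following identities hold, whenever the balls involved lie in $X$:
\begin{align}
\hat u(x+a,r,\xi+b)&=E(x\mid b)\,\hat u(x,r,\xi)&&(\ord a\ge r,\ \ord b\ge1-r),\label{F1}\\
\widehat{u_j}(x,r,\xi)&=1_{B(0,1-j)}(\xi)\,\hat u(x,r,\xi)&&(j\ge r),\label{F2}\\
\hat u(x,r,\xi)&=\LL^{m(1-r)}\int_{B(0,1-r)}\hat u(x,n,\xi+\zeta)E(-x\mid\zeta)\,d\zeta&&(r\ge n),\label{F3}\\
u_j(y)&=\LL^m\int_{B(0,1-j)}\hat u(x,n,\xi)E(-y\mid\xi)\,d\xi&&(j\ge n,\ y\in B(x,n)).\label{F4}
\end{align}
\end{lem}

\begin{proof}
For \eqref{F1}, note that $E(y\mid b)=E(x\mid b)$ on $B(x,r)$. For $\ord\xi\ge1-j$, identity \eqref{F2} is the definition of $\hat u$. For $\ord\xi\le-j$ the left side is zero, as one sees by averaging over translations by $B(0,j)$ and using \eqref{ball}. By \eqref{ball} again,
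$$1_{B(x,r)}(y)=\LL^{m(1-r)}\int_{B(0,1-r)}E(y-x\mid\zeta)\,d\zeta.$$
Multiplying by $u_j(y)E(y\mid\xi)$ with $j\ge\max(r,1-\ord\xi)$, and integrating over $B(x,n)$, we get \eqref{F3}. Finally, \eqref{F4} is \eqref{F3} at $(y,j,0)$, combined with \eqref{F1}.
\end{proof}

\section{Operations and wave front sets}\label{s:wf}

\subsection{Notation and definitions}
We fix an integer $\n\ge1$ and put, as in \cite{Ra},
$$\Lambda=\{\lambda\in h[1,0,0]\mid\ac\lambda=1,\ \n\text{ divides }\ord\lambda\},\qquad\Bn=\{\xi\in V\mid0\le\ord\xi<\n\}.$$
Thus $\Bn$ is compact and $\Lambda\Bn=V\setminus\{0\}$. We write $\dot T^*X=X\times(V\setminus\{0\})$. For a definable set $A\subset P\times V\times V$ and $n\ge1$, let
$$A[n]=\{(x',\lambda\xi')\mid(x,\xi)\in A,\ \lambda\in\Lambda,\ \ord(x'-x)\ge n,\ \ord(\xi'-\xi)\ge n+\ord\xi\}.$$
For $\xi=0$ the last condition means $\xi'=0$. An \emph{$n$-cone} is a definable set $U\subset\dot T^*X$ with $U=U[n]$. It is open and $\Lambda$-invariant, and it is an $n'$-cone for all $n'\ge n$. Any set $A[n]$ contained in $\dot T^*X$ is an $n$-cone.

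\begin{defn}[Wave front set and singular support]
Let $u$ be a definable distribution on $X$. It is \emph{regular of level $n$} along a definable set $A\subset\dot T^*X$ if $A[n]\subset\dot T^*X$ and
$$\hat u(x,r,\xi)=0\quad\text{for }(x,\xi)\in A[n],\ r\ge n,\ \ord\xi\le-r-n.$$
The \emph{wave front set} $\WF(u)\subset|\dot T^*X|$ is the set of points that lie in no definable set along which $u$ is regular of some level $n\in\Z_{\ge1}$. The \emph{singular support} $\Sing(u)\subset|X|$ is the set of points that lie in no open definable set on which $u$ is a smooth function.
\end{defn}

A \emph{regular $n$-cone} for $u$ is an $n$-cone along which $u$ is regular of level $n$. The regular cones cover the complement of $\WF(u)$. A finite union of regular cones is a regular cone, for any level at least the maximum of their levels.

\begin{lem}\label{criterion}
Let $U$ be an $n$-cone and let $\rho\le n$ be an integer with $B(x,\rho)\subset X$ on $U$. If $\hat u(x,\rho,\xi)=0$ for $(x,\xi)\in U$ and $\ord\xi\le-2n$, then $U$ is a regular $n$-cone for $u$.
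\end{lem}

\begin{proof}
Let $(x,\xi)\in U$, $r\ge n$ and $\ord\xi\le-r-n$. For $\ord\zeta\ge1-r$ we have $(x,\xi+\zeta)\in U$ and $\ord(\xi+\zeta)\le-2n$. We conclude by \eqref{F3}.
\end{proof}

In the next statement the level is allowed to be a definable function on $P$.

\begin{thm}[Uniform regularity]\label{uniform}
Let $C\subset\dot T^*X$ be a compact definable set disjoint from $\WF(u)$. There is a definable map $n:P\to\Z_{\ge1}$ such that $u$ is regular of level $n$ along $C$.
\end{thm}

\begin{proof}
By Theorem \ref{HB}, $P$ is covered by definable sets above each of which $C$ lies in a regular cone of constant level. Let $Z$ be the set of $(x,r,\xi)\in\Ball(X)\times V$ for which some integer $n\ge1$ satisfies
$$(x,\xi)\in C[n],\qquad r\ge n,\qquad\ord\xi\le-r-n.$$
Let $\nu:Z\to\Z$ give the largest such $n$. The displayed conditions are then equivalent to $\nu\ge n$. By Theorem \ref{threshold} and locality, there is a definable $N:P\to\Z$ such that $\hat u$ is zero on $\{\nu\ge N\}$. We take for $n(p)$ the least integer $n\ge\max(1,N(p))$ with $C_p[n]\subset\dot T^*X_p$.
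\end{proof}

\subsection{Projection}

\begin{thm}[Projection theorem]\label{projection}
Let $u$ be a definable distribution on $X$, and let $\pi:\dot T^*X\to X$ be the projection. Then
$$\pi(\WF(u))=\Sing(u).$$
If $\WF(u)$ is empty, then $u$ is a smooth function on $X$.
\end{thm}

\begin{proof}
Suppose that $u$ is a function invariant under $B(0,n)$ on $O=O+B(0,n)$, with $n\ge1$. By \eqref{ball}, $O\times(V\setminus\{0\})$ is a regular $n$-cone. Hence $\pi(\WF(u))\subset\Sing(u)$.

Conversely, let $x\in|X|$ lie outside $\pi(\WF(u))$. We apply Theorem \ref{HB} over the base $X$, to the compact set $X\times\Bn$ and to the regular cones. There are a definable set $X'\ni x$ and a regular $n$-cone containing $X'\times\Bn$. This cone contains $O\times(V\setminus\{0\})$, where $O=X'+B(0,n)$. So $\hat u(y,n,\xi)=0$ for $y\in O$ and $\ord\xi\le-2n$. By \eqref{F4}, $u_j=u_{2n}$ on $O$ for all $j\ge2n$. By \eqref{dist}, $u$ is the smooth function $u_{2n}$ on $O$.

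If $\WF(u)$ is empty, these sets $O$ cover $X$. Corollary \ref{limit} gives $v\in\Ce X$ equal to $u_{2n}$ on each of them, so $v$ is smooth. By Theorem \ref{HB} every ball of $X$ lies in a finite union of sets $O$, on which $v=u_j$ for large $j$. Hence $u=v$, by \eqref{dist} and locality.
\end{proof}

\subsection{Comparison with Raibaut's definitions}
Let $X=P\times V$. We recall Definitions 6.2, 6.9 and 6.6 of \cite{Ra} in our notation.

A point $x_0\in V(k)$ is \emph{smooth} if $u$ agrees with a Schwartz--Bruhat function on a ball $B(x_0,r(p))$, with $r$ definable. A point $(x_0,\xi_0)\in(V\times\Bn)(k)$ is \emph{microlocally smooth} if there are definable maps $r,\check r:P\to\Z_{\ge\n}$ and a continuous definable map $N(p,x',r')$ such that
\begin{equation}\label{Rai}
\hat u(x',r',\lambda\xi)=0\quad\text{for }B(x',r')\subset B(x_0,r),\ \xi\in B(\xi_0,\check r),\ \lambda\in\Lambda,\ \ord\lambda<N.
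\end{equation}
Here $P$ and $\Z$ are discrete. In a \emph{microlocally smooth datum} $(\mathcal A,r,\check r,N)$, the triple $(p,x_0,\xi_0)$ runs over an open definable set $\mathcal A\subset P\times V\times\Bn$, and the maps $r,\check r,N$ in \eqref{Rai} depend on it definably and continuously. We write $\mathcal A^c$ for the complement of $\mathcal A$ in $P\times V\times\Bn$.

\begin{prop}\label{comparison}
Let $u$ be a definable distribution on $P\times V$.
\begin{enumerate}
\item A point $(x_0,\xi_0)\in(V\times\Bn)(k)$ is microlocally smooth if and only if $P\times\{(x_0,\xi_0)\}$ is disjoint from $\WF(u)$.
\item A point $x_0\in V(k)$ is smooth if and only if $P\times\{x_0\}$ is disjoint from $\Sing(u)$.
\item For every microlocally smooth datum, $\WF(u)\subset\Lambda\mathcal A^c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If the set is disjoint from $\WF(u)$, Theorem \ref{uniform} gives a definable level $n$. Then \eqref{Rai} holds with $r=\check r=n+\n$ and $N=-r'-n-\n$.

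Conversely, assume \eqref{Rai}. We work on a subset of $P$ where $r$, $\check r$ and $N(p,x_0,r)$ are constant, and we take $n$ large. Choose $i$ with $\ord\xi_{0,i}=\ord\xi_0$. For $(x,\eta)\in\{(x_0,\xi_0)\}[n]$, the scalar $\lambda=\eta_i/\xi_{0,i}$ lies in $\Lambda$, and $\lambda^{-1}\eta\in B(\xi_0,\check r)$. Substituting in \eqref{Rai} gives $\hat u(x,r,\eta)=0$ for $\ord\eta\le-2n$. We conclude by Lemma \ref{criterion}.

(2) The direct implication is clear. For the converse, Theorems \ref{projection} and \ref{uniform} give a definable level $n$ along $P\times\{x_0\}\times\Bn$. By \eqref{F4}, $u=u_{2n}$ on $B(x_0,n)$.

(3) Let $z=(p,x,\xi)$, with $\xi\in\Bn$, lie outside $\Lambda\mathcal A^c$. The compact set $\{(p,x,\mu\xi)\mid\mu\in1+t\OO\}$ is then contained in $\mathcal A$. By Theorem \ref{HB}, it lies in the open set
$$\mathcal A'=\{(p,x',\xi')\in\mathcal A\mid r(p,x',\xi')\le\rho,\ N(p,x',\xi',x',\rho)\ge-c\}$$
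for some integers $\rho$ and $c$, and so does its neighborhood of some radius. So for large $n$, the point $z$ belongs to the $n$-cone $U$ of those $z'$ for which $\{z'\}[n]\cap(P\times V\times\Bn)\subset\mathcal A'$.

For $(x',\eta)\in U$ with $\ord\eta\le-2n$, the $\lambda\in\Lambda$ with $\lambda^{-1}\eta\in\Bn$ form a ball. By \eqref{Rai}, the function $\hat u(x',\rho,\eta)$ is zero after pull-back to this family of balls. It is therefore zero, and Lemma \ref{criterion} applies.
\end{proof}

\begin{example}[Rational covectors do not suffice]\label{rational}
Let $k=\mathbb Q$ and $m=2$, and let $P$ be a point. Let $u$ be the sum, over the square roots $\iota$ of $-1$, of the distributions $\varphi\mapsto\int\varphi(s,\iota s)\,ds$. Then
$$\hat u(0,n,\xi)=\LL^{-n}\,[\{\iota\mid\iota^2=-1,\ \ord(\xi_1+\iota\xi_2)\ge1-n\}].$$
Every $\mathbb Q$-rational covector at the origin is microlocally smooth. But this function equals $\LL^{-n}$ on $\{\xi_1^2+\xi_2^2=0,\ \ord\xi\le-n\}$, so the origin is not a smooth point.
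\end{example}

\subsection{Pull-back}
Let $X\subset P\times V$ and $Y\subset P\times V'$ be open and definable. A definable map $f:X\to Y$ is \emph{strictly $C^1$} if, for every point $a$ of $X$ and every integer $e$, there is an integer $n$ such that
\begin{equation}\label{strict}
\ord\big(f(z)-f(z')-df(a)(z-z')\big)\ge e+\ord(z-z')\quad\text{for }z,z'\in B(a,n).
\end{equation}
Analytic maps have this property. For $\Gamma\subset|\dot T^*Y|$ we put
$$f^*\Gamma=\{(x,\tr df(x)\xi)\mid(f(x),\xi)\in\Gamma\}\subset|X\times V|.$$
It avoids the zero section if $N_f\cap\Gamma=\emptyset$. We write $S'_\Gamma(Y)$ for the $\Ce P$-module of definable distributions $u$ on $Y$ with $\WF(u)\subset\Gamma$.

The rings of values carry no topology, but H\"ormander's notion of convergence makes sense once limits are required to be locally stationary.

\begin{defn}[Convergence]
A sequence $(u^i)$ \emph{converges} to $u$ in $S'_\Gamma(Y)$ if the following two conditions hold.
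\begin{enumerate}
\item[(C1)] For each integer $j$, the set $Y$ is covered by open definable sets on each of which $u^i_j=u_j$ for all large $i$.
\item[(C2)] Each point of $\dot T^*Y$ outside $\Gamma$ lies in an $n$-cone, for some $n$, which is a regular $n$-cone for $u$ and for all but finitely many $u^i$.
\end{enumerate}
\end{defn}

Limits are unique, by (C1) and locality. For every $u\in S'_\Gamma(Y)$, the smooth functions $u_i$ converge to $u$. Indeed, (C1) follows from \eqref{dist}, and (C2) follows from \eqref{F2} and Lemma \ref{criterion}.

\begin{thm}[Pull-back theorem]\label{pullback}
Let $f:X\to Y$ be definable and strictly $C^1$, and let $\Gamma\subset|\dot T^*Y|$ satisfy $N_f\cap\Gamma=\emptyset$. There is a unique sequentially continuous map
$$f^*:S'_\Gamma(Y)\longrightarrow S'_{f^*\Gamma}(X)$$
such that $f^*v=v\circ f$ for every smooth function $v$. It has the following properties.
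\begin{enumerate}
\item For each $u$ there is a definable map $J:\Ball(X)\to\Z$ such that
$$(f^*u)[x,r]=\int_{B(x,r)}u_j(f(z))\,dz\quad\text{for }j\ge J(x,r).$$
In particular, $f^*$ is linear, does not depend on $\Gamma$, and commutes with base change in $P$.
\item $\WF(f^*u)\subset f^*\WF(u)$.
\item Let $g:Y\to Y'$ be definable and strictly $C^1$, and let $u$ be a definable distribution on $Y'$ whose wave front set avoids $N_g$ and $N_{g\circ f}$. Then $f^*(g^*u)$ is defined and equals $(g\circ f)^*u$.
\end{enumerate}
\end{thm}

\begin{rem}
Hypothesis (3) of \cite[Theorem 6.21]{Ra} implies \eqref{strict} on the domain considered there. Hypothesis (2) implies that $N_f$ avoids $\Lambda\mathcal A^c$, which contains $\WF(u)$ by Proposition \ref{comparison}. So Theorem \ref{pullback} applies in that situation. It gives the bound $f^*(\Lambda\mathcal A^c)$ without the extra term $U_{f,A}$. The normalization in \cite{Ra} differs from ours by a power of $\LL$.
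\end{rem}

The proof rests on the following local estimate.

\begin{lem}\label{key}
Let $f$ and $\Gamma$ be as in the theorem. Let $\mathscr U$ be a family of pairs $(U,n')$, with $U$ an $n'$-cone of $\dot T^*Y$, which covers the complement of $\Gamma$. Let $(a,\eta_0)$ be a point of $X\times V$ outside $f^*\Gamma$; we allow $\eta_0=0$.

Then there are a finite subfamily $\mathscr U_0$, a definable set $A\ni(a,\eta_0)$ and an integer $n\ge1$, with $A[n]\subset X\times V$, such that the following holds. If each $(U,n')\in\mathscr U_0$ is a regular $n'$-cone for $u$, then for $(x,\eta)\in A[n]$ and $r,j\ge n$ the function
$$\widehat{u_j\circ f}(x,r,\eta)$$
does not depend on $j$ for $j\ge r+n$, and it is zero for $\ord\eta\le-r-n$.
\end{lem}

\begin{proof}
Over the base $X\times V$, with variables $(a,\eta_0)$, consider the compact set
$$C=\{(\eta,\xi)\in V\times V'\mid\eta\in\Lambda\eta_0\cup\{0\},\ 0\le\ord(\eta,\xi)<\n\}.$$
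Take a point of $C$ above the given point with $\eta=\tr df(a)\xi$. Then $\xi\neq0$. If $\eta=0$, then $(f(a),\xi)\in N_f$, so $(f(a),\xi)\notin\Gamma$. If $\eta=\lambda\eta_0\ne0$, then $(f(a),\lambda^{-1}\xi)\notin\Gamma$, because $(a,\eta_0)\notin f^*\Gamma$. In both cases $(f(a),\xi)$ lies in a cone of $\mathscr U$. Thus the points of $C$ above the given point are covered by the open sets
$$\{(f(a),\xi)\in U\}\ \text{ for }(U,n')\in\mathscr U,\qquad\{\ord(\eta-\tr df(a)\xi)<e\}\ \text{ for }e\ge1.$$
Theorem \ref{HB} gives a finite subfamily $\mathscr U_0$, an integer $e$ and a definable set $A\ni(a,\eta_0)$ above which these sets cover $C$. Let $U$ now be the union of the cones of $\mathscr U_0$. By homogeneity, for $(a,\eta_0)\in A$, $\eta\in\Lambda\eta_0\cup\{0\}$ and $(\eta,\xi)\neq0$,
\begin{equation}\label{gap}
(f(a),\xi)\notin U\ \Longrightarrow\ \ord(\eta-\tr df(a)\xi)<\ord(\eta,\xi)+e.
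\end{equation}

Choose $n'\ge1$ at least equal to the levels in $\mathscr U_0$, and then $n\ge\max(e,n')$, so that at the given point \eqref{strict} holds and
$$B(f(a),n')\subset Y,\qquad B(a,n)\subset X,\qquad f(B(a,n))\subset B(f(a),2n').$$
These conditions are definable, so we may shrink $A$ to make them hold on $A$.

Let $u$ be as in the statement, so that $U$ is a regular $n'$-cone for $u$. For $(x,\eta)\in A[n]$ and $r,j\ge n$, formula \eqref{F4} and Fubini's theorem give
\begin{equation}\label{kernel}
\widehat{u_j\circ f}(x,r,\eta)=\LL^{m'}\int_{B(0,1-j)}\hat u(f(x),n',\xi)\,\Phi(x,r,\eta,\xi)\,d\xi,
\end{equation}
where
$$\Phi(x,r,\eta,\xi)=\int_{B(x,r)}E(g(z))\,dz,\qquad g(z)=(z\mid\eta)-(f(z)\mid\xi).$$
The integrand of \eqref{kernel} does not depend on $j$. So it suffices to show that it is zero where $\ord(\eta,\xi)\le-r-n$. We split this definable set into three parts.

\emph{First, let $(f(x),\xi)\notin U$.} Put $\ell=\eta-\tr df(x)\xi$. We check the hypotheses of Proposition \ref{phase}, which can be done point by point. There is $(a,\eta_0)\in A$ with $x\in B(a,n)$ and $\ord(\eta-\eta')\ge n+\ord\eta'$ for some $\eta'\in\Lambda\eta_0$. As $U$ is an $n'$-cone, $(f(a),\xi)\notin U$. By \eqref{strict}, $\ord(df(x)-df(a))\ge e$. Hence $\ell$ differs from $\eta'-\tr df(a)\xi$ by a vector of order at least $\ord(\eta,\xi)+e$, and \eqref{gap} gives
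$$\ord\ell<\ord(\eta,\xi)+e\le-r.$$
For $z\ne z'$ in $B(x,r)$, the element $g(z)-g(z')-(z-z'\mid\ell)$ has order at least $e+\ord\xi+\ord(z-z')$, by \eqref{strict}. This exceeds $\ord\ell+\ord(z-z')$. So $\Phi=0$.

\emph{Second, let $(f(x),\xi)\in U$ and $\ord\xi\le-2n'$.} Then $\hat u(f(x),n',\xi)=0$ by regularity.

\emph{Third, let $(f(x),\xi)\in U$ and $\ord\xi>-2n'$.} As $r+n\ge2n'$, we have $\ord\eta\le-r-n$. Moreover $E(f(z)\mid\xi)=E(f(x)\mid\xi)$ on $B(x,r)$. So $\Phi=0$ by \eqref{ball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pullback}]
Uniqueness holds because $u_i$ converges to $u$.

\smallskip
\textbf{1. Construction.}
Let $u\in S'_\Gamma(Y)$, and apply Lemma \ref{key} to the family of its regular cones. We may take each set $A$ inside the zero section or inside its complement. Call a definable set $O\subset X$ \emph{good of level $n$} if $O=O+B(0,n)$ and
\begin{equation}\label{good}
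(u_j\circ f)[x,r]\text{ does not depend on }j\ge\max(r,n)+n,\quad\text{for }B(x,r)\subset O.
\end{equation}
By \eqref{dist}, it is enough to check this for $r\ge n$. So a finite union of good sets is good. The lemma with $\eta_0=0$ shows that good sets cover $X$. By Theorem \ref{HB} over the base $\Ball(X)$, every point of $\Ball(X)$ is a ball contained in a good set.

Corollary \ref{limit} now applies to $(u_j\circ f)[x,r]$. It gives a function $f^*u$ on $\Ball(X)$ and a definable map $J$ as in (1). By locality, $f^*u$ equals the stationary value in \eqref{good}. Fix a good set $O$ and an integer $s$. On the balls $B(x,r)\subset O$ with $r\le s$, the function $f^*u$ coincides with one distribution $u_j\circ f$, for any large $j$. For fixed radii, the identities \eqref{dist} involve only balls of this kind. So $f^*u$ is a definable distribution, by locality.

If $v$ is smooth, Theorem \ref{HB} shows that every ball of $X$ lies in an open definable set on which $v_j\circ f=v\circ f$ for large $j$. Hence $f^*v=v\circ f$.

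\smallskip
\textbf{2. The wave front set.}
Let $(a,\eta_0)\notin f^*\Gamma$ with $\eta_0\neq0$, and let $A$ and $n$ be given by the lemma. On a definable set where $r$ and $\ord\eta$ are constant and $B(x,r)$ lies in a fixed good set, we have $\widehat{f^*u}(x,r,\eta)=\widehat{u_j\circ f}(x,r,\eta)$ for large $j$. By the lemma and locality, $f^*u$ is regular of level $n$ along $A$. Thus $f^*u\in S'_{f^*\Gamma}(X)$. Taking $\Gamma=\WF(u)$ gives (2).

\smallskip
\textbf{3. Continuity.}
Let $u^i$ converge to $u$, and apply the lemma to the family of cones given by (C2). Each application uses only finitely many of these cones. So each good set, and each pair $(A,n)$ of Step 2, works for $u$ and for all but finitely many $u^i$. This proves (C2) for $f^*u^i$.

For (C1), fix $r$ and a point $x_0$ with $B(x_0,r)\subset X$. Choose a good set $O$ of level $n$ containing this ball, and put $j=\max(r,n)+n$. By (C1) for $u^i$ and Theorem \ref{HB}, the ball lies in an open definable set $O'\subset O$ on which $u^i_j\circ f=u_j\circ f$ for large $i$. Then $(f^*u^i)[x,r]=(f^*u)[x,r]$ for large $i$ on the open set $\{x\mid B(x,r)\subset O'\}$, which contains $x_0$. On the open set where $B(x,r)\not\subset X$, the regularizations of index $r$ are zero. This proves (C1).

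\smallskip
\textbf{4. Functoriality.}
By the chain rule, $N_f$ avoids $g^*\WF(u)$. So $f^*(g^*u)$ is defined. By continuity, both $f^*(g^*u)$ and $(g\circ f)^*u$ are limits of the sequence $u_i\circ g\circ f$, so they are equal.
\end{proof}

By (2) and (3), $\WF(f^*u)=f^*\WF(u)$ when $f$ is a definable strictly $C^1$ diffeomorphism.

\begin{example}[Strict differentiability is needed]\label{notstrict}
Let $P$ be a point, and put
$$D_0=\{x\mid\ac x=1,\ \ord x\ge1\},\qquad D=\{(x,y)\mid x\in D_0,\ \ord y\ge3\ord x\}.$$
The map $f(x,y)=y+x^21_D(x,y)$ is differentiable on $h[2,0,0]$. Its differential is continuous and nowhere zero, so $N_f=\emptyset$. Away from the origin $f$ is analytic, and there $f^*\delta_0=(1-1_{D_0}(x))\otimes\delta_0(y)$.

Suppose that this distribution has an extension $v$ to the plane with $\WF(v)\subset f^*\WF(\delta_0)$. Then $\WF(v)$ contains no covector $(\xi,0)$ at the origin. By Theorem \ref{uniform}, there is $n$ with $\hat v(0,n,(\xi,0))=0$ for $\ord\xi\le-2n$. By \eqref{F4}, the distribution $\varphi\mapsto\langle v,\varphi\otimes1_{B(0,n)}\rangle$ on $B(0,n)$ is then a function invariant under $B(0,2n)$. Away from $0$ it equals $1-1_{D_0}$, which takes different values at $t^{2n}$ and $2t^{2n}$. So no such extension exists.
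\end{example}

\subsection{Tensor product and product}
We write $\WF_0(u)$ for the union of $\WF(u)$ and the zero section.

\begin{prop}[Tensor product]\label{tensor}
Let $u$ and $v$ be definable distributions on $X\subset P\times V$ and $Y\subset P\times V'$. The formula $(u\otimes v)[(x,y),r]=u[x,r]\,v[y,r]$ gives a definable distribution on $X\times_PY$. For every Schwartz--Bruhat function $\varphi$ supported in a ball of $X\times_PY$,
$$\langle u\otimes v,\varphi\rangle=\langle u,\langle v,\varphi\rangle\rangle=\langle v,\langle u,\varphi\rangle\rangle.$$
Moreover
$$\WF(u\otimes v)\subset\{(x,y,\xi,\eta)\mid(x,\xi)\in\WF_0(u),\ (y,\eta)\in\WF_0(v)\}.$$
\end{prop}

\begin{proof}
We have $(u\otimes v)_j(x,y)=u_j(x)v_j(y)$. The function $\varphi\,u_jv_j$ is tame by Lemma \ref{tame}. So Fubini's theorem gives \eqref{dist} and the equality of the three pairings. In particular,
$$\widehat{u\otimes v}((x,y),r,(\xi,\eta))=\hat u(x,r,\xi)\,\hat v(y,r,\eta).$$
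Consider a point outside the announced set. By symmetry, we may assume that $(x,\xi)$ lies in a regular $n$-cone $U$ for $u$. Let $c\ge0$ be the value of $\ord\xi-\ord(\xi,\eta)$ at this point, and choose $n_1\ge n+c$ with $B(y,n_1)\subset Y$. The conditions
$$(x,\xi)\in U,\qquad\ord\xi=\ord(\xi,\eta)+c,\qquad B(y,n_1)\subset Y$$
define an $n_1$-cone containing the point. On it, $\ord(\xi,\eta)\le-r-n_1$ implies $\ord\xi\le-r-n$. So this cone is regular for $u\otimes v$.
\end{proof}

Applying Theorem \ref{pullback} to the diagonal $\Delta:X\to X\times_PX$, we obtain the following.

\begin{cor}[Product]\label{product}
Let $u$ and $v$ be definable distributions on $X$. Suppose that no point $(x,\xi)$ of $\WF(u)$ satisfies $(x,-\xi)\in\WF(v)$. Then the product $uv=\Delta^*(u\otimes v)$ is defined, it is the limit of the functions $u_jv_j$, and
$$\WF(uv)\subset\{(x,\xi+\eta)\mid(x,\xi)\in\WF_0(u),\ (x,\eta)\in\WF_0(v)\}.$$
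\end{cor}

\section{Holonomicity}\label{s:hol}

A subvariety of $T^*\Af^m$ is \emph{conic} if it is stable under scaling in the fibers. It is \emph{isotropic} if the symplectic form vanishes on a dense open smooth subset of it. In characteristic zero, a conic isotropic subvariety lies in a finite union of conormal bundles of smooth locally closed subvarieties of $\Af^m$; see \cite[Lemmas 3.1.3 and 3.1.4]{AD}.

\subsection{The isotropic cone of a hypersurface}
The phases of $\hat u$ lie on a hypersurface, and \eqref{F1} prescribes how they vary under translation. The next lemma says that this variation is only possible near an isotropic cone.

\begin{lem}\label{geometric}
Let $F=K\lt$, and let $Q\in F[x,\xi,w]$ be a nonzero polynomial of degree at most $d$ in $m+m+1$ variables. There is a closed conic isotropic subvariety $L_Q\subset T^*\Af^m_F$, depending constructibly on the coefficients of $Q$, with the following property. If $(x_0,\xi_0)\in F^{2m}$ lies outside $L_Q$ and $\xi_0\neq0$, then for all large $n$:
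\begin{itemize}
\item[$(*_n)$] for every $(x,\xi)\in\{(x_0,\xi_0)\}[n]$ with $\ord\xi\le-2n$ and every $w\in F$, there are $\alpha,\beta\in\{0,\dots,d\}^m$ such that $Q(x+t^n\alpha,\xi+t^{1-n}\beta,\cdot)$ has no zero in $w+t^{1-n}(x\mid\beta)+K[[t]]$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1. Definition of $L_Q$.}
Replace $Q$ by its squarefree part. The variety $\Sigma=\{Q=0,\ \partial_wQ\neq0\}$ is \'etale over the $(x,\xi)$-space. So there are regular functions $a_i,b_i$ on $\Sigma$ with
\begin{equation}\label{oneform}
dw-\sum x_i\,d\xi_i=\sum(a_i\,dx_i+b_i\,d\xi_i).
\end{equation}
Let $\mathcal M$ be the Zariski closure of the image of the map
$$\Sigma\times\mathbb G_m\to\Af^{4m+1},\qquad((x,\xi,w),\mu)\mapsto(x,\mu\xi,\mu a,b,\mu).$$
We write $(x,\eta,y,z,\mu)$ for the coordinates on the target, and we put
$$L_Q=\{(x,\eta)\mid(x,\eta,0,0,0)\in\mathcal M\}.$$
As $\mathcal M$ is stable under simultaneous scaling of $\eta$, $y$ and $\mu$, the variety $L_Q$ is conic. Squarefree parts and fiberwise Zariski closures are constructible in families. So $L_Q$ depends constructibly on $Q$.

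\smallskip
\textbf{Step 2. Isotropy.}
Consider the form
$$\Omega=\sum(d\eta_i\wedge dx_i-dy_i\wedge dx_i-dz_i\wedge d\eta_i).$$
Differentiating \eqref{oneform} gives $\sum(d\xi_i\wedge dx_i-da_i\wedge dx_i-db_i\wedge d\xi_i)=0$ on $\Sigma$. So $\Omega\wedge d\mu$ pulls back to zero on $\Sigma\times\mathbb G_m$. In characteristic zero, this implies that it vanishes at the generic points of $\mathcal M$.

Let $L'$ be an irreducible component of $L_Q$, viewed inside a component $\mathcal M'$ of $\mathcal M$. The function $\mu$ vanishes on $L'$ but not on $\mathcal M'$. The normalized blow-up of $\mathcal M'$ along $L'$ contains a prime divisor $D$ dominating $L'$, along which $\mu$ has some order $e>0$. The residue along $D$ of the zero form $\Omega\wedge d\mu/\mu$ is $e\,\Omega_{|D}$. Hence $\Omega$ vanishes generically on $D$, and therefore on $L'$. Since $y=z=0$ on $L'$, the restriction of $\Omega$ to $L'$ is the symplectic form. So $L_Q$ is isotropic.

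\smallskip
\textbf{Step 3. Proof of $(*_n)$.}
Put $z_0=(x_0,\xi_0,0,0,0)$. Some polynomial over $F$ vanishes on $\mathcal M$ and not at $z_0$. So there is an integer $c$ such that, in every valued field extension of $F$, no point $z_1$ of $\mathcal M$ satisfies $\ord(z_1-z_0)\ge c$.

Suppose that $(*_n)$ fails for some $x,\xi,w$. Consider the polynomial
$$\tilde Q(\alpha,\beta,\omega)=Q\big(x+t^n\alpha,\ \xi+t^{1-n}\beta,\ w+t^{1-n}(x\mid\beta)+\omega\big),$$
scaled so that its coefficients lie in $K[[t]]$ and its reduction is nonzero. This reduction has degree at most $d$, and it has a zero in $\omega$ for each $(\alpha,\beta)\in\{0,\dots,d\}^{2m}$. If it did not involve $\omega$, it would vanish on this grid and hence be zero. So it involves $\omega$.

Now regard $\alpha$ and $\beta$ as indeterminates. Let $\kappa$ be an algebraic closure of $K(\alpha,\beta)$, and let $F'$ be the field of Puiseux series over $\kappa$, which is algebraically closed. The reduction of $\tilde Q$ is a nonconstant polynomial in $\omega$ over $\kappa$. So $\tilde Q$ has a root $\omega\in F'$ with $\ord\omega\ge0$. Put
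$$x'=x+t^n\alpha,\qquad\xi'=\xi+t^{1-n}\beta,\qquad w'=w+t^{1-n}(x\mid\beta)+\omega.$$
The coordinates of $(x',\xi')$ are algebraically independent over $F$, and $Q$ is squarefree. So $w'$ is a simple root of $Q(x',\xi',\cdot)$, and $(x',\xi',w')\in\Sigma(F')$.

The derivations $\partial/\partial\alpha_i$ and $\partial/\partial\beta_i$ extend to $\kappa$, and then coefficientwise to $F'$. They are $F$-linear and do not decrease the order. Evaluating \eqref{oneform} on them, at the point $(x',\xi',w')$, gives
$$a_i=t^{-n}\frac{\partial\omega}{\partial\alpha_i},\qquad b_i=t^{n-1}\frac{\partial\omega}{\partial\beta_i}-t^n\alpha_i.$$
Thus $\ord a\ge-n$ and $\ord b\ge n-1$.

Since $(x,\xi)\in\{(x_0,\xi_0)\}[n]$, there is $\mu\in\Lambda$ with $\ord(\mu\xi-\xi_0)\ge n+\ord\xi_0$. Then $\ord\mu\ge2n+\ord\xi_0$, because $\ord\xi\le-2n$. The point $z_1=(x',\mu\xi',\mu a,b,\mu)$ of $\mathcal M(F')$ therefore satisfies
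$$\ord(z_1-z_0)\ge n-1-|\ord\xi_0|.$$
This is impossible for large $n$.
\end{proof}

\subsection{The holonomicity theorem}
The following result is the motivic counterpart of the main theorem of \cite{AC}.

\begin{thm}[Holonomicity theorem]\label{holonomic}
Let $u$ be a definable distribution on an open definable set $X\subset P\times V$. There is a definable set $L\subset P\times V\times V$ containing $\WF(u)$ such that, for every $K$ and every $p\in P(K)$, the fiber $L_p$ is the set of $K\lt$-points of a closed conic isotropic subvariety of $T^*\Af^m_{K\lt}$. In particular, $L_p$ lies in a finite union of conormal bundles of smooth locally closed subvarieties.
\end{thm}

\begin{proof}
Fix a presentation of $\hat u\in\Ce{\Ball(X)\times V}$. Let $H$ be the set of $(p,x,\xi,w)$ such that $w=h(y)$ for some class $[Y,\chi,h]$ of the presentation, some integer $r$ and some $y\in Y$ above $(p,x,r,\xi)$. It is definable. As $r$ and $y$ range over integer and residue variables, $H$ has finite fibers over $(p,x,\xi)$.

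Describe $H$ by quantifier elimination, using polynomials $f_i(p,x,\xi,w)$. Let $Q_p$ be the product of those $f_i(p,\cdot)$ that are not identically zero. It depends definably on $p$, and its degree is bounded by an integer $d$. The part of $H_p$ where $Q_p\ne0$ is open and has finite fibers over $(x,\xi)$, so it is empty. By the definition of $\Theta$, it follows that
\begin{equation}\label{support}
\Theta\hat u(x,r,\xi,w)=0\quad\text{where }Q_p(x,\xi,\cdot)\text{ has no zero in }w+\OO.
\end{equation}
On the other hand, for fixed $n\in\Z$ and $\alpha,\beta\in\Z^m$, formula \eqref{F1} and Lemma \ref{theta} give
\begin{equation}\label{equivariance}
\Theta\hat u(x,n,\xi,w)=\Theta\hat u\big(x+t^n\alpha,\ n,\ \xi+t^{1-n}\beta,\ w+t^{1-n}(x\mid\beta)\big).
\end{equation}

Put $L=\{(p,x,\xi)\mid(x,\xi)\in L_{Q_p}\}$. This set is definable by Lemma \ref{geometric}. For $n\ge1$, let $A_n$ be the set of $(p,x_0,\xi_0)\in\dot T^*X$ such that $B(x_0,n)\subset X_p$ and $(*_n)$ holds for $Q_p$. These conditions are first order, so $A_n$ is definable. By the lemma, the sets $A_n$ cover the complement of $L$ in $\dot T^*X$.

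Let $Z$ be the set of $(x,\xi)\in A_n[n]$ with $\ord\xi\le-2n$. By $(*_n)$, the set $Z\times h[1,0,0]$ is a finite union of definable sets, indexed by $(\alpha,\beta)$, on which the right side of \eqref{equivariance} is zero by \eqref{support}. Hence $\Theta\hat u(x,n,\xi,w)$ is zero on $Z\times h[1,0,0]$. As $\Theta$ is injective, $\hat u(x,n,\xi)$ is zero on $Z$. By Lemma \ref{criterion}, $u$ is regular of level $n$ along $A_n$. Thus $\WF(u)\subset L$.
\end{proof}

\subsection{Generic pull-backs and products}
Call a definable subset of $P\times V$ \emph{thin} if each of its fibers over $P$ lies in a proper algebraic subset of affine space.

\begin{cor}\label{generic}
Let $u$ and $v$ be arbitrary definable distributions on $P\times V'$.
\begin{enumerate}
\item The distribution $u$ is a smooth function outside a closed thin definable set.
\item Let $f:X\to P\times V'$ be definable and strictly $C^1$. There is a thin definable set $D\subset P\times V'$ such that $(f+a)^*u$ exists, as a definable distribution with parameters $(p,a)$ in the complement of $D$.
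\item There is a thin definable set $D\subset P\times V'$ such that the product $u\cdot v(\cdot+a)$ exists, with parameters $(p,a)$ in the complement of $D$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $L$ be given by Theorem \ref{holonomic} for $u$. Off the zero section, $L_p$ lies in the conormal bundles of finitely many smooth subvarieties $S$ of positive codimension. The fiberwise closure of $\pi(L\cap\dot T^*(P\times V'))$ is thus definable and thin. So (1) follows from Theorem \ref{projection}.

For (2), let $D$ be the definable set of $(p,a)$ such that $N_{f+a}$ meets $L_p$. Regular cones remain regular after base change, so Theorem \ref{pullback} applies over the complement of $D$. It remains to prove that $D$ is thin, which is a form of Sard's theorem. Fix $p\in P(K)$ and one of the varieties $S$, and consider
$$G=\{(x,y,a)\mid y=f(x)+a,\ y\in S,\ T_yS+\operatorname{im}df(x)\neq K\lt^{m'}\}.$$
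It suffices to show that the projection of $G$ to the variable $a$ is not Zariski dense.

By quantifier elimination, $G$ is a finite union of nonempty open subsets of sets $T(K\lt)$, with $T$ smooth, irreducible and locally closed. By generic smoothness we may refine this decomposition so that each projection $T\to\Af^{m'}$ is either smooth or not dominant. At a point of such a piece, every tangent vector $(\dot x,\dot y,\dot a)$ to $T$ satisfies $\dot y\in T_yS$ and $\dot a=\dot y-df(x)\dot x$. By the definition of $G$, the map $(\dot x,\dot y,\dot a)\mapsto\dot a$ is not surjective. So none of the projections is dominant.

For (3), let $L'$ be given by Theorem \ref{holonomic} for $v$, with associated subvarieties $S'$. Let $D$ be the set of $(p,a)$ for which some $(x,\xi)\in L_p$ with $\xi\ne0$ satisfies $(x+a,-\xi)\in L'_p$. Such an $a$ is a critical value of one of the maps $S\times S'\to\Af^{m'}$, $(x,y)\mapsto y-x$. So $D$ is thin by generic smoothness, and Corollary \ref{product} applies over its complement.
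\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Aizenbud and R. Cluckers, WF-holonomicity of $\mathscr C^{\exp}$-class distributions on non-archimedean local fields, \emph{Forum Math. Sigma} 8 (2020), e35.

\bibitem{ACRS} A. Aizenbud, R. Cluckers, M. Raibaut and T. Servi, Analytic holonomicity of real $\mathscr C^{\exp}$-class distributions, arXiv:2403.20167.

\bibitem{AD} A. Aizenbud and V. Drinfeld, The wave front set of the Fourier transform of algebraic measures, \emph{Israel J. Math.} 207 (2015), 527--580.

\bibitem{CR} J. Cely and M. Raibaut, On the commutativity of pull-back and push-forward functors on motivic constructible functions, \emph{J. Symb. Log.} 84 (2019); arXiv:1811.06850.

\bibitem{CGH} R. Cluckers, J. Gordon and I. Halupczok, Uniform analysis on local fields and applications to orbital integrals, \emph{Trans. Amer. Math. Soc. Ser. B} 5 (2018), 125--166.

\bibitem{CH} R. Cluckers and I. Halupczok, Evaluation of motivic functions, non-nullity, and integrability in fibers, \emph{Adv. Math.} 409 (2022), Paper No. 108635.

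\bibitem{CHc} R. Cluckers and I. Halupczok, Corrigendum to `Evaluation of motivic functions, non-nullity, and integrability in fibers', arXiv:2605.06674.

\bibitem{CHLR} R. Cluckers, I. Halupczok, F. Loeser and M. Raibaut, Distributions and wave front sets in the uniform non-archimedean setting, \emph{Trans. London Math. Soc.} 5 (2018), 97--131.

\bibitem{CL08} R. Cluckers and F. Loeser, Constructible motivic functions and motivic integration, \emph{Invent. Math.} 173 (2008), 23--121.

\bibitem{CL10} R. Cluckers and F. Loeser, Constructible exponential functions, motivic Fourier transform and transfer principle, \emph{Ann. of Math. (2)} 171 (2010), 1011--1065.

\bibitem{He} D. B. Heifetz, $p$-adic oscillatory integrals and wave front sets, \emph{Pacific J. Math.} 116 (1985), 285--305.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Grundlehren Math. Wiss. 256, Springer, 1983.

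\bibitem{HL} E. Hrushovski and F. Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton University Press, 2016.

\bibitem{No} K. J. Nowak, A closedness theorem and applications in geometry of rational points over Henselian valued fields, arXiv:1706.01774.

\bibitem{Pas} J. Pas, Uniform $p$-adic cell decomposition and local zeta functions, \emph{J. Reine Angew. Math.} 399 (1989), 137--172.

\bibitem{Ra} M. Raibaut, Motivic wave front sets, \emph{Int. Math. Res. Not. IMRN} (2021); arXiv:1810.10567.

\end{thebibliography}

\end{document}
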